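\documentclass[12pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cZ}{\mathsf{Z}}
\newcommand{\cY}{\mathsf{Y}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\SL}{SL(2,\oZ)}
\newcommand{\modS}{\mathscr{S}}
\newcommand{\modT}{\mathscr{T}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\partial}
\newcommand{\Rad}{\widehat{\boldsymbol{\phi}}}
\newcommand{\Dr}{\boldsymbol{\chi}}
\newcommand{\rib}{\boldsymbol{v}}
\newcommand{\bal}{\boldsymbol{g}}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\Rmin}{R_{\mathrm{min}}}
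\newcommand{\Rproj}{R_{\mathrm{proj}}}

\swapnumbers
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\begin{document}

\title[Modular group action on the center of $\g_{p,q}$]{The modular
group action on the center of the quantum group $\g_{p,q}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Gainutdinov, Semikhatov, and Tipunin determined the $\SL$
representation on the center of the quantum group $\g_{p,q}$ and showed it
to be equivalent to the representation on the generalized characters of the
logarithmic $(p,q)$ model. We give a short proof of all parts of their
theorem, with no projective modules or pseudotraces. The center is found by
a partial-fraction expansion in the Casimir elements. In the resulting
coordinates, the $S$-transformation is read off from one interpolation
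formula and its two first derivatives.
\end{abstract}

\maketitle

\section{Introduction}
Two finite-dimensional representations of the modular group are attached to
a pair of coprime positive integers $p_+$ and $p_-$. One comes from the
logarithmic extension of the $(p_+,p_-)$ Virasoro minimal model, and the
other from a quantum group. Their equivalence is an instance of the
Kazhdan--Lusztig correspondence for logarithmic models.

\textit{In conformal field theory}, the irreducible characters of the
triplet $W$-algebra generate the $\SL$ representation~\cite{FGST3}
\begin{equation}\label{cft}
 \cZ_{\mathrm{cft}}=\Rmin\oplus\Rproj\oplus
 \oC^2\otimes(R_{\boxslash}\oplus R_{\boxbslash})\oplus\oC^3\otimes\Rmin.
\end{equation}
Here $\oC^2$ is the defining representation, $\oC^3$ is its symmetric
square, and $\Rmin$ is carried by the minimal-model characters. The matrices
of all four representations $R$ are given in~\ref{sec:four}.

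\textit{The quantum group} is a Hopf algebra $\g=\g_{p_+,p_-}$ glued from
two restricted quantum $s\ell(2)$ algebras. Its Radford map $\Rad$, Drinfeld
map $\Dr$, and ribbon element $\rib$ define the operators
\begin{equation}\label{ST}
 \modS=\Rad\,\Dr^{-1},\qquad
 \modT=e^{-i\pi c/12}\,\modS\,\rib\,\modS^{-1},\qquad
 c=1-6\frac{(p_+-p_-)^2}{p_+p_-},
\end{equation}
on the center $\cZ$ of $\g$, following~\cite{LM,Ker}. We prove the main
theorem of~\cite{FGSTq}.

\begin{Thm}\label{main}
The assignment
$\ms=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\mapsto\modS$,
$\mt=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto\modT$
defines a representation $\pi$ of $\SL$ on $\cZ$, and the following hold.
\begin{enumerate}
\item\label{c1} $\dim\cZ=\frac12(3p_+-1)(3p_--1)$.
\item\label{c2} There are three representations $\pi_0$, $\pi_{(+)}$,
 $\pi_{(-)}$ on $\cZ$, with pairwise commuting images, such that
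 $\pi(A)=\pi_0(A)\pi_{(+)}(A)\pi_{(-)}(A)$ for all $A\in\SL$.
\item\label{c3} Under these three actions,\footnote{The last two tensor
 factors are listed in the opposite order in~\cite{FGSTq}, which only
 exchanges the names $\pi_{(+)}$ and $\pi_{(-)}$.}
 \[
  \cZ=\Rproj\otimes1\otimes1\;\oplus\;R_{\boxslash}\otimes\oC^2\otimes1
  \;\oplus\;R_{\boxbslash}\otimes1\otimes\oC^2
  \;\oplus\;\Rmin\otimes\oC^2\otimes\oC^2.
 \]
\item\label{c4} The complexified Grothendieck ring of $\g$, embedded in
 $\cZ$ by $\Dr$, is invariant under $\pi_0$ and carries the representation
 $\Rproj\oplus R_{\boxslash}\oplus R_{\boxbslash}\oplus\Rmin$.
\item\label{c5} The decomposition $\oC^2\otimes\oC^2=1\oplus\oC^3$ gives an
 equivalence between $\pi$ and $\cZ_{\mathrm{cft}}$.
\end{enumerate}
\end{Thm}

The proof in~\cite{FGSTq} constructs the projective modules, decomposes the
regular bimodule, builds pseudotraces, and expands their Radford and Drinfeld
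images by evaluating them on projective modules; see also the
review~\cite{Sem}. Arike~\cite{Ar} recovered the pseudotraces from a matrix
realization of $\g$. For a single quantum $s\ell(2)$, the modular action was
studied in~\cite{Ker,FGST,Fa}. For small quantum groups at odd roots of
unity, its restriction to the Higman ideal, the analogue of $\Rproj$, was
identified with a part of a Weil representation in~\cite{CKWZ,CQW}.

We work in the commutative algebra generated by the Cartan and Casimir
elements. There, centrality is a first-order difference equation, and the
integral extracts a leading coefficient. For each $s\ell(2)$, all central
elements come from one polynomial $A_x$ by applying three operators $1$, $a$,
and $\dd$. The last two span the $\oC^2$ in the theorem, and the labels $x$
carry a Weil representation. To show this, we need only the values of the
Hopf link and of the twist on Verma modules.

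Several ingredients have precedents. Central elements were written through
Casimir polynomials and weight projectors in~\cite{Ker,FGST,FGSTq}, and the
reduction to two copies of $s\ell(2)$ is used for the Drinfeld map
in~\cite{FGSTq}. The idea of obtaining nonsemisimple data by differentiating
with respect to a highest weight is due to Murakami and Nagatomo~\cite{MN}
and was applied to Hopf links by Creutzig, Milas, and Rupert~\cite{CMR}.
Those papers deform projective modules; we differentiate a polynomial
identity instead. From~\cite{FGSTq}, we take only the data entering the
statement: the presentation of $\g$, the $R$-matrix, and the normalized
integrals. As there, \eqref{cft} is an input from conformal field theory.

We find the center in Sec.~\ref{sec:center} and the Radford map in
Sec.~\ref{sec:radford}. Section~\ref{sec:M} contains the two Verma-module
calculations, and the theorem is proved in Sec.~\ref{sec:SL}.

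\subsection*{Notation}
We set $N=p_+p_-$, $n_+=p_-$, $n_-=-p_+$, and
\[
 Q_\pm^{1/2}=e^{i\pi n_\pm^2/2N},\qquad
 x_\pm(j)=e^{i\pi n_\pm j/N},\qquad
 I_\pm=\{1-p_\pm,\,3-p_\pm,\,\dots,\,p_\pm-1\}.
\]
A formula with no subscripts $\pm$ holds for each sign, and $\prod_\pm$
denotes the product of the two versions of an expression. Thus $Q^2$ is a
primitive $p$th root of unity. We write
\[
 \br{x}=x+x^{-1},\qquad [m]=\frac{Q^m-Q^{-m}}{Q-Q^{-1}},\qquad
 \dd=x\frac{d}{dx},\qquad n\cdot a=n_+a_++n_-a_-.
\]
The indices $j,k,l$ range over $\oZ/2N\oZ$, and $a,b$ range over $I$. Because
one of $p_\pm$ is odd, $a_+a_-$ is always even.

\section{The quantum group and its center}\label{sec:center}

\subsection{Generators and weights}
The Hopf algebra $\g$ is generated by a grouplike $K$ with $K^{2N}=1$ and by
two mutually commuting pairs $(E_\pm,F_\pm)$. With $L=K^n$, the relations are
\begin{gather*}
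 KEK^{-1}=e^{2i\pi n/N}E,\quad KFK^{-1}=e^{-2i\pi n/N}F,\quad
 E^p=F^p=0,\quad [E,F]=\frac{L-L^{-1}}{Q-Q^{-1}},\\
 \Delta E=E\otimes1+L\otimes E,\quad \Delta F=F\otimes L^{-1}+1\otimes F,
 \quad S(E)=-L^{-1}E,\quad S(F)=-FL.
\end{gather*}
For $p=1$, the relation for $[E,F]$ is omitted. In the notation
of~\cite{FGSTq}, $(E_+,F_+)=(e_+,f_+)$ and $(E_-,F_-)=(f_-,e_-)$. Ordered
monomials in the generators form the usual PBW basis.

Let $U_\pm$ be generated by $E_\pm$, $F_\pm$, and $L_\pm$. We put
\[
 H=-Q^pL,\qquad\text{that is,}\qquad H_\pm=(-1)^{p_\mp-1}L_\pm.
\]
Then $H^2=L^2$, and $H^a=L^a$ for $a\in I$. Let $\one_k$ be the projector on
$K=e^{i\pi k/N}$, and $\one[h]$ the projector on $H=h$. The elements $L_\pm$
determine $K$, and $n_+n_-=-N$. Therefore
\begin{equation}\label{weights}
 \one_{j-n\cdot a}=\prod_\pm\one[x(j)Q^{-a}].
\end{equation}
On this projector, the central involution $(-1)^{p-1}H^p$ equals
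$x(j)^p=(-1)^j$, so it is the same element for both signs. If $U^\delta$ is
the summand of $U$ where it equals $\delta$, then the PBW basis gives an
algebra decomposition
\begin{equation}\label{split}
 \g=\bigoplus_{\delta=\pm1}U_+^\delta\otimes U_-^\delta.
\end{equation}
We set $X^\delta=\{x\in\oC\mid x^p=\delta\}$. The eigenvalues of $H$ in
$U^\delta$ are $Q^{p-1}x$ with $x\in X^\delta$.

\subsection{Polynomials in the Casimir element}
With $\kappa=-(Q-Q^{-1})^2$, the Casimir element
\[
 C=\kappa FE+\br{Q^{1-p}H}=\kappa EF+\br{Q^{p-1}H}
\]
is central, and $S(C)=C$. By induction,
\begin{equation}\label{FE}
 \kappa^mF^mE^m=\prod_{s=0}^{m-1}\bigl(C-\br{Q^{1-p+2s}H}\bigr),\qquad
 \kappa^mE^mF^m=\prod_{s=0}^{m-1}\bigl(C-\br{Q^{p-1-2s}H}\bigr).
\end{equation}
Hence the centralizer of $H$ in $U^\delta$ has the basis $\one[h]C^m$,
$0\le m<p$. For any $x\ne0$, define the monic polynomials
\[
 A_x(C)=\prod_{s=1}^{p-1}\bigl(C-\br{Q^{2s}x}\bigr),\qquad
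 P_x(C)=(C-\br{x})A_x(C).
\]
Then $A_{1/x}=A_x$, and the factorization
$\br{y}-\br{x}=y^{-1}(y-x)(y-x^{-1})$ gives
\begin{equation}\label{cheb}
 P_x(\br{y})=\br{y^p}-\br{x^p},\qquad\text{whence}\qquad
 A_x(\br{x})=p\sum_a x^a.
\end{equation}
For $x\in X^\delta$, it follows that $P=P_x$ depends only on $\delta$ and
that $\dd P_x=0$. Also, $P(C)=0$ in $U^\delta$ by~\eqref{FE} with $m=p$.
Thus, in $U^\delta$,
\begin{equation}\label{jordan}
 (C-\br{x})A_x=0,\qquad (C-\br{x})\,\dd A_x=(x-x^{-1})A_x.
\end{equation}
The root $\br{x}$ of $P$ is simple for $x=\pm1$ and double otherwise. By
partial fractions, a basis of the polynomials of degree less than $p$ is
therefore given by
\begin{equation}\label{partial}
 A_x=\frac{P}{C-\br{x}}\quad\text{and, for $x\neq\pm1$,}\quad
 \dd A_x=\frac{(x-x^{-1})P}{(C-\br{x})^2},
\end{equation}
with one $x$ taken from each set $\{x,x^{-1}\}\subset X^\delta$.

\subsection{The center}
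Let $\xi$ be one of the operators $1$, $a$, $\dd$ on functions of $(a,x)$,
where $a$ acts by multiplication. For $x\in X^\delta$, put
\[
 z_x(\xi)=\sum_{a}\one[xQ^{-a}]\;\xi A_x(C)\in U^\delta.
\]
In particular, $z_x(1)=A_x(C)$ and $z_x(\dd)=\dd A_x(C)$ in $U^\delta$.

\begin{lemma}\label{rank1}
The center of $U^\delta$ consists of the elements
\[
 \sum_{x\in X^\delta}\bigl(w_0(x)z_x(1)+w_1(x)z_x(a)+w_2(x)z_x(\dd)\bigr),
\]
where $w_0$ is even and $w_1,w_2$ are odd under $x\mapsto x^{-1}$. This
expression is unique, and the antipode fixes all these elements.
\end{lemma}

\begin{proof}
A central element has the form $z=\sum_h\one[h]f_h(C)$ with $\deg f_h<p$.
Such a $z$ commutes with $E$ and $F$ if and only if each
$\one[h](f_{Q^2h}-f_h)$ is killed by $E$ on the left and by $F$ on the right.
In the basis $\one[h]E^mF^m$, either condition leaves only the term $m=p-1$.
By~\eqref{FE}, $z$ is thus central exactly when, for some numbers $d(x)$,
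\[
 f_{Q^2h}-f_h=d(x)A_x\qquad\text{for }h=Q^{p-1}x,\quad x\in X^\delta.
\]
Summing over $x$ gives $\sum_xd(x)A_x=0$, which means that $d$ is odd.

Every odd $d$ occurs. Indeed, take $z=\sum_xw_1(x)z_x(a)$ with $w_1$ odd. The
shift $h\mapsto Q^2h$ lowers the index $a$ defined by $h=xQ^{-a}$ by $2$,
except that $a=1-p$ becomes $p-1$. Since $\sum_xw_1(x)A_x=0$, we obtain
$d=2pw_1$. The solutions with $d=0$ are the polynomials in $C$, which account
for $w_0$ and $w_2$ by~\eqref{partial}. Finally, $S(C)=C$ and
$S(z_x(a))=-z_{1/x}(a)$.
\end{proof}

By the Chinese remainder theorem, $j\mapsto(x_+(j),x_-(j))$ identifies
$\oZ/2N\oZ$ with $\bigsqcup_\delta X_+^\delta\times X_-^\delta$. Let
$\sigma_\pm$ be the involution that inverts $x_\pm$ and fixes $x_\mp$. Let
$\cW$ be the space of functions on $\oZ/2N\oZ$, and
$\cW^{\varepsilon_+\varepsilon_-}$ the subspace where
$\sigma_\pm=\varepsilon_\pm$. The maps $\sigma_+$, $\sigma_-$, and
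$\sigma_+\sigma_-$ have $2p_-$, $2p_+$, and $2$ fixed points, so
\begin{equation}\label{dims}
 \dim\cW^{\varepsilon_+\varepsilon_-}
 =\tfrac12(p_++\varepsilon_+)(p_-+\varepsilon_-).
\end{equation}
We set
\[
 \cD^+=\oC1,\qquad \cD^-=\oC a\oplus\oC\dd,\qquad
 \cY=\bigoplus_{\varepsilon_+,\varepsilon_-}
 \cW^{\varepsilon_+\varepsilon_-}\otimes\cD^{\varepsilon_+}
 \otimes\cD^{\varepsilon_-},
\]
and define, for any $w\in\cW$ and any $\xi_\pm$,
\begin{equation}\label{Phi}
 \Phi(w\otimes\xi_+\otimes\xi_-)=\sum_jw(j)\prod_\pm z_{x(j)}(\xi).
\end{equation}

\begin{prop}\label{center}
The map $\Phi$ restricts to a linear isomorphism $\cY\to\cZ$. The antipode is
the identity on $\cZ$.
\end{prop}

\begin{proof}
The center of a tensor product of algebras is the tensor product of their
centers. Apply this to~\eqref{split} and use Lemma~\ref{rank1}.
\end{proof}

By~\eqref{dims}, $\dim\cZ=\frac12\prod_\pm\bigl((p+1)+2(p-1)\bigr)$, which is
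Claim~\ref{c1}.

\section{The Radford map}\label{sec:radford}

\subsection{The integral and cointegral}
The balancing element, which implements $S^2$ by conjugation, is
$\bal=K^{p_+-p_-}=\prod_\pm H^{1-p}$. Put $\Omega=\prod_\pm F^{p-1}E^{p-1}$.
The two-sided cointegral, normalized as in~\cite{FGSTq}, is
\[
 \Lambda=\frac{2N\sqrt{N/2}}{\prod_\pm([p-1]!)^2}\;\Omega\,\one_0.
\]
It is killed by $E$ and $F$ on both sides because
$F^{p-1}E^{p-1}\one_0=E^{p-1}F^{p-1}\one_0$ by~\eqref{FE}. The right integral
$\lambda$, normalized by $\lambda(\Lambda)=1$, vanishes on all PBW monomials
except $\Omega\bal$. Indeed, the only term of $\Delta(\Omega K^r)$ with
$\Omega$ in the first factor is $\Omega K^r\otimes\bal^{-1}K^r$. Since
$\kappa^{p-1}([p-1]!)^2=\prod_{s=1}^{p-1}|1-Q^{2s}|^2=p^2$,
Eq.~\eqref{FE} gives
\begin{equation}\label{lambda}
 \lambda\bigl(\bal\,\one_k\,C_+^{m_+}C_-^{m_-}\bigr)
 =\sqrt{N/2}\;\delta_{m_+,p_+-1}\,\delta_{m_-,p_--1},
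 \qquad 0\le m_\pm<p_\pm.
\end{equation}

We use a general fact about finite-dimensional unimodular Hopf
algebras~\cite{Rad}. The Radford map
$\Rad(\gamma)=(\gamma\otimes\id)\Delta\Lambda$ is a bijection $\g^*\to\g$
with the inverse
\begin{equation}\label{radinv}
 \Rad^{-1}(z)=\lambda(S(z)\,\cdot\,),
\end{equation}
and it maps the space
$\Ch=\{\gamma\mid\gamma(uu')=\gamma(S^2(u')u)\text{ for all }u,u'\}$ of
$q$-characters onto the center.

\subsection{Evaluation on the center}
Because $z_x(1)=z_{1/x}(1)$, we have
\begin{equation}\label{vanish}
 \Phi(w\otimes\xi_+\otimes\xi_-)=0\quad
 \text{if $\xi=1$ and $\sigma w=-w$ for one of the signs.}
\end{equation}
This cancellation lets us differentiate the Cartan and Casimir eigenvalues
together. In the formulas below, $x$ is set equal to $x(j)$ after $\xi$ has
been applied.

\begin{lemma}\label{mult}
Let $z=\Phi(w\otimes\xi_+\otimes\xi_-)$, where $\xi_\pm\in\{1,a,\dd\}$ and
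$\sigma w=-w$ for each sign with $\xi\ne1$. For any
$y_\pm\in\oC[h,h^{-1},C]$,
\begin{equation}\label{eq:mult}
 z\prod_\pm y(H,C)=\sum_{j,a_+,a_-}w(j)\,\one_{j-n\cdot a}
 \prod_\pm\xi\bigl(y(xQ^{-a},\br{x})\,A_x(C)\bigr).
\end{equation}
Moreover, for any $f=\sum_kf(k)\one_k$,
\begin{equation}\label{eq:rad}
 \Rad^{-1}(z)\Bigl(\bal f\prod_\pm y(H,C)\Bigr)
 =\sqrt{N/2}\sum_{j,a_+,a_-}w(j)f(j-n\cdot a)
 \prod_\pm\xi\bigl(y(xQ^{-a},\br{x})\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{jordan} and the Leibniz rule,
\[
 \sum_a\one[xQ^{-a}]\,\xi\bigl(y(xQ^{-a},\br{x})A_x\bigr)=
 \begin{cases}
  y(H,C)\,z_x(\xi),&\xi=1,\,a,\\
  y(H,C)\,z_x(\dd)+\bigl(h\frac{\dd y}{\dd h}\bigr)(H,C)\,z_x(1),&\xi=\dd.
 \end{cases}
\]
Multiply these identities for the two signs, sum them against $w(j)$, and
use~\eqref{weights}. The extra terms for $\xi=\dd$ drop out
by~\eqref{vanish}, which gives~\eqref{eq:mult}. Next, $S(z)=z$ by
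Proposition~\ref{center} and~\eqref{vanish}, and $A_x$ is monic of degree
$p-1$ for every $x$. Hence \eqref{eq:rad} follows from~\eqref{eq:mult},
\eqref{lambda}, and~\eqref{radinv}.
\end{proof}

\section{The $M$-matrix and the ribbon element}\label{sec:M}

\subsection{Definitions}
After $K^{1/2}$ is adjoined, so that weights are defined modulo $4N$, the
$R$-matrix of~\cite{FGSTq} can be written with its Cartan part on the right
as
\begin{gather*}
 R=\Theta_+\Theta_-\sum_{k,k'\bmod 4N}e^{-i\pi kk'/2N}\,
 \one_k\otimes\one_{k'},\\
 \Theta=\sum_{m=0}^{p-1}\theta_m\,E^m\otimes F^m,\qquad
 \theta_m=\frac{(Q^{-1}-Q)^m}{[m]!}\,Q^{-m(m-1)/2}.
\end{gather*}
Conjugation by the Cartan part acts on $U\otimes U$ as an automorphism $\Psi$
(cf.~\cite{Res}). It commutes with the flip of the factors, fixes
$L\otimes1$, and satisfies
\[
 \Psi(E\otimes1)=E\otimes L^{-1},\qquad \Psi(F\otimes1)=F\otimes L.
\]
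The Drinfeld map is $\Dr(\gamma)=(\gamma\otimes\id)M$, where
\begin{gather}
 M=R_{21}R=\prod_\pm\bigl(\Theta_{21}\Psi(\Theta)\bigr)
 \sum_{k,k'}e^{-i\pi kk'/N}\,\one_k\otimes\one_{k'},\label{M}\\
 \Theta_{21}\Psi(\Theta)=\sum_{m,m'}\theta_m\theta_{m'}\,
 F^{m'}(EL)^m\otimes E^{m'}(L^{-1}F)^m.\label{M1}
\end{gather}
With $R=\sum R'\otimes R''$, the ribbon element is
\begin{equation}\label{v}
 \rib=\sum S(R'')R'\,\bal^{-1}
 =\nu_+\nu_-\sum_ke^{i\pi k^2/2N}\one_k,\qquad
 \nu=H^{1-p}\sum_m\theta_mS(F^m)E^m.
\end{equation}
In~\eqref{M} and~\eqref{v}, the weights are again taken modulo $2N$.

Let $\widehat U$ be the Hopf algebra defined like $U$, but without the
relation $L^{2p}=1$. Then $\Theta$, $\Psi$, $\nu$, and~\eqref{FE} make sense
for $\widehat U$. By~\eqref{FE}, we can write $\nu=\nu(H,C)$ and
\[
 (H^{1-p}\otimes1)\cdot\bigl(\text{the $m=m'$ part of~\eqref{M1}}\bigr)
 =\mu(H\otimes1,\,C\otimes1;\,1\otimes H,\,1\otimes C).
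\]
Here $\nu(h,C)$ and $\mu(h,C;h',C')$ are Laurent polynomials in $h,h'$ and
polynomials of degree less than $p$ in each of $C,C'$.

For every $x\neq0$, the algebra $\widehat U$ has a Verma module $V_x$ with a
basis $v_a$, $a\in I$, in which
\[
 Hv_a=xQ^{-a}v_a,\qquad Cv_a=\br{x}v_a,\qquad Fv_a=v_{a+2},\qquad
 Ev_{1-p}=Fv_{p-1}=0.
\]
Both lemmas in this section read $1=1$ if $p=1$, so we assume $p>1$ in their
proofs.

\subsection{An interpolation formula for the $M$-matrix}
The next lemma is a polynomial form of the known value of the Hopf link on
Verma modules (cf.~\cite[Lemma~6.6]{CGP}).

\begin{lemma}\label{hopf}
We have
\begin{equation}\label{G}
 G(x,h,C):=\sum_ah^a\,\mu(xQ^{-a},\br{x};h,C)
 =\frac1p\sum_bx^{-b}A_{hQ^b}(C).
\end{equation}
\end{lemma}

\begin{proof}
The standard identity $\Theta\,\Psi(\Delta u)=\Delta^{\mathrm{op}}(u)\,\Theta$
holds for $u\in\widehat U$. For $u=F$, it is, term by term, the relation
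\begin{equation}\label{comm}
 [E^m,F]=[m]\,E^{m-1}\,\frac{Q^{m-1}L-Q^{1-m}L^{-1}}{Q-Q^{-1}},
\end{equation}
and for $u=E$, it is the same relation with $(E,F,L)$ replaced by
$(F,E,L^{-1})$. Let $\Gamma$ act on $v_a\otimes v_b\in V_x\otimes V_y$ by
$x^by^aQ^{-ab}$. Conjugation by $\Gamma$ induces $\Psi^2$, and therefore
\[
 \Theta_{21}\Psi(\Theta)\,\Gamma\,\Delta(u)
 =\Theta_{21}\Psi\bigl(\Delta^{\mathrm{op}}(u)\Theta\bigr)\Gamma
 =\Delta(u)\,\Theta_{21}\Psi(\Theta)\,\Gamma.
\]
A partial quantum trace of a module map is a module map. Since $H^{p-1}$
implements $S^2$, the trace of
$(H^{1-p}\otimes1)\Theta_{21}\Psi(\Theta)\Gamma$ over $V_x$ thus commutes with
$F$ on $V_y$. Only the terms $m=m'$ contribute to this trace, so it is
diagonal, with the eigenvalue $x^bG(x,yQ^{-b},\br{y})$ on $v_b$. Hence this
eigenvalue does not depend on $b$. For $b=p-1$, only $m=0$ survives
in~\eqref{M1}, and the eigenvalue is
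\[
 \sum_a(xQ^{-a})^{1-p}\,x^{p-1}y^aQ^{-a(p-1)}=\sum_ay^a
 =\frac1pA_y(\br{y})
\]
by~\eqref{cheb}. Now take $y=hQ^b$. Because $A_{hQ^{b'}}(\br{y})=0$ for
$b'\ne b$, the two sides of~\eqref{G} agree at the $p$ points $C=\br{hQ^b}$.
These points are distinct for generic $h$, and both sides have degree less
than $p$ in~$C$.
\end{proof}

\subsection{The ribbon element on Verma modules}

\begin{lemma}\label{twist}
For $a\in I$, we have $\nu(xQ^{-a},\br{x})=x^aQ^{-(a^2+(p-1)^2)/2}$.
\end{lemma}

\begin{proof}
The left-hand side is the eigenvalue of $\nu$ on $v_a$. For $a=1-p$, only
$m=0$ contributes, and the formula holds. By~\eqref{comm}, the elements
\[
 t_m=\theta_mS(F^m)E^m=\frac{(Q-Q^{-1})^m}{[m]!}\,Q^{m(m+3)/2}F^mE^mL^m,
 \qquad t_{-1}=0,
\]
satisfy $t_mF=Q^{-2m}Ft_m+Ft_{m-1}(L^2-Q^{2-2m})$. Summing over $m$ and using
$Ft_{p-1}=0$, we obtain $\nu F=Q^{-2}F\nu H^2$. Thus the step $a\mapsto a+2$
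multiplies the eigenvalue by $x^2Q^{-2a-2}$, as it does the right-hand side.
\end{proof}

\section{$\SL$ representations on the center}\label{sec:SL}

\subsection{Three commuting actions on $\cY$}
On $\cW$, define
\[
 (\ms^{-1}w)(l)=\frac1{\sqrt{2N}}\sum_je^{-i\pi jl/N}w(j),\qquad
 (\mt w)(j)=e^{i\pi j^2/2N-i\pi/12}\,w(j).
\]
This is the classical Weil representation twisted by the multiplier of the
$\eta$-function. The defining relations $\ms^4=1$ and
$(\ms^{-1}\mt)^3=\ms^2$ of $\SL$ follow from Fourier inversion and the Gauss
sum $\sum_je^{i\pi j^2/2N}=e^{i\pi/4}\sqrt{2N}$.

If $j=p_-r-p_+r'$, then $\sigma_+$ and $\sigma_-$ reverse the signs of $r$
and $r'$ respectively. They are additive and preserve $j^2$ modulo $4N$, so
each $\cW^{\varepsilon_+\varepsilon_-}$ is a subrepresentation.

We let $\SL$ act trivially on $\cD^+$, and by the defining representation on
$\cD^-$:
\[
 \mt:\ a\mapsto a,\quad\dd\mapsto\dd+a;\qquad\qquad
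 \ms^{-1}:\ a\mapsto\dd,\quad\dd\mapsto-a.
\]
The three tensor factors of $\cY$ then carry commuting representations
$\rho_0$, $\rho_{(+)}$, and $\rho_{(-)}$. Let $\rho$ be their product. The
element $\ms^2$ acts as $\sigma_+\sigma_-$ on $\cW$ and as $\varepsilon$ on
$\cD^\varepsilon$, so $\rho(\ms^2)=\id$.

\subsubsection{The four representations $R$}\label{sec:four}
Let $w_{r,r'}$ be the projection to $\cW^{\varepsilon_+\varepsilon_-}$ of the
delta function at $p_-r-p_+r'$. The nonzero $w_{r,r'}$, one for each orbit of
the group generated by $\sigma_\pm$, form a basis. In this basis, the above
definitions read
\begin{align*}
 \mt\,w_{r,r'}&=e^{2i\pi(\Delta_{r,r'}-c/24)}\,w_{r,r'},\qquad
 \Delta_{r,r'}=\frac{(p_-r-p_+r')^2-(p_+-p_-)^2}{4N},\\
 \ms^{-1}w_{r,r'}&=\sum_{(s,s')}
 \frac{(-1)^{rs'+r's}}{d_{s,s'}\sqrt{2N}}
 \bigl(Q_+^{-rs}+\varepsilon_+Q_+^{rs}\bigr)
 \bigl(Q_-^{-r's'}+\varepsilon_-Q_-^{r's'}\bigr)\,w_{s,s'},
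\end{align*}
where $d_{s,s'}$ is the order of the stabilizer. Up to the choice of orbit
representatives, these sine and cosine matrices are those of the four
representations of~\cite{FGST3} that occur in~\eqref{cft} (cf.\ the formulas
displayed in~\cite[Secs.~5.2, 5.3]{FGSTq}):
\begin{equation}\label{four}
 \Rproj=\cW^{++},\qquad R_{\boxslash}=\cW^{-+},\qquad
 R_{\boxbslash}=\cW^{+-},\qquad \Rmin=\cW^{--}.
\end{equation}

\subsection{Modular group action on the center}

\begin{prop}\label{intertwine}
On $\cY$, we have
\[
 e^{-i\pi c/12}\,\rib\,\Phi=\Phi\,\rho(\mt),\qquad\qquad
 \Dr\,\Rad^{-1}\Phi=\Phi\,\rho(\ms^{-1}).
\]
\end{prop}

\begin{proof}
Let $z=\Phi(w\otimes\xi_+\otimes\xi_-)$, where the tensor lies in $\cY$ and
$\xi_\pm\in\{1,a,\dd\}$.

\textit{The ribbon element.} Because $a_+a_-$ is even,
\[
 e^{i\pi(j-n\cdot a)^2/2N}=e^{i\pi j^2/2N}\prod_\pm x(j)^{-a}Q^{a^2/2}.
\]
For $j=0$ and $a=p-1$, this says that
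$\prod_\pm Q^{(p-1)^2/2}=e^{i\pi(p_+-p_-)^2/2N}$. Hence~\eqref{v},
\eqref{eq:mult}, and Lemma~\ref{twist} give
\[
 \rib z=\sum_{j,a_+,a_-}e^{i\pi(j^2-(p_+-p_-)^2)/2N}\,w(j)\,
 \one_{j-n\cdot a}\prod_\pm x^{-a}\xi\bigl(x^aA_x(C)\bigr).
\]
The conjugation $\xi\mapsto x^{-a}\xi x^a$ fixes $1$ and $a$ and sends $\dd$
to $\dd+a$. With $c$ as in~\eqref{ST}, this is the first formula.

\textit{The Drinfeld map.} The functional $\Rad^{-1}(z)=\lambda(z\,\cdot\,)$
is invariant under conjugation by $L_\pm$, so only the terms $m=m'$
of~\eqref{M1} contribute to $\Dr\Rad^{-1}(z)$. Fix a weight $k$ in the second
factor of~\eqref{M}, and let $h_\pm$ be the eigenvalues of $H_\pm$ on
$\one_k$. Then $e^{i\pi nak/N}=h^a$, because $L^a=H^a$.
Formula~\eqref{eq:rad} with $f(k')=e^{-i\pi k'k/N}$ gives
\begin{equation}\label{Sk}
 \one_k\,\Dr\Rad^{-1}(z)
 =\sqrt{N/2}\;\one_k\sum_je^{-i\pi jk/N}w(j)\prod_\pm B(\xi,\mu),
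\end{equation}
where $B(\xi,\mu)=\sum_ah^a\,\xi\bigl(\mu(xQ^{-a},\br{x};h,C)\bigr)$. By the
definition of $G$,
\[
 B(1,\mu)=G,\qquad B(\dd,\mu)=x\frac{\dd G}{\dd x},\qquad
 B(a,\mu)=h\frac{\dd G}{\dd h}-B(1,\mu'),
\]
with $\mu'=h'\,\dd\mu/\dd h'$.

Adding $B(1,\mu')$ to a factor $B(a,\mu)$ does not change~\eqref{Sk}. Indeed,
$w$ is odd for that sign, so by~\eqref{eq:rad} every added term is a value of
a functional $\Rad^{-1}(z')$ with $z'=0$ by~\eqref{vanish}. For $\xi=1$, $a$,
$\dd$, we may therefore replace $B(\xi,\mu)$ by $G$, $h\,\dd G/\dd h$,
$x\,\dd G/\dd x$ respectively. By Lemma~\ref{hopf}, these are
\[
 \frac1p\sum_bx^{-b}A_{hQ^b},\qquad
 \frac1p\sum_bx^{-b}(\dd A)_{hQ^b},\qquad
 \frac1p\sum_bx^{-b}(-b)A_{hQ^b}.
\]
In each case, the operator applied to $A$ is $\ms^{-1}\xi$, with the index
$b$ in the role of $a$.

Put $l=k+n\cdot b$. Then $hQ^b=x(l)$ by~\eqref{weights}, and
$e^{-i\pi jk/N}\prod_\pm x(j)^{-b}=e^{-i\pi jl/N}$. Summing~\eqref{Sk} over
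$k$, we obtain
\[
 \Dr\Rad^{-1}(z)=\frac1{\sqrt{2N}}\sum_{j,l}e^{-i\pi jl/N}w(j)
 \prod_\pm z_{x(l)}(\ms^{-1}\xi),
\]
which is the second formula.
\end{proof}

\subsection{Factorization and comparison with the generalized characters}
By Propositions~\ref{center} and~\ref{intertwine}, $\Dr:\Ch\to\cZ$ is
bijective, the operators~\eqref{ST} are well defined on $\cZ$, and
$\modS\Phi=\Phi\rho(\ms)$. In particular, $\modS^2=\id$. The isomorphism
\[
 \Xi=\modS\Phi=\modS^{-1}\Phi:\cY\to\cZ
\]
satisfies $\modS\,\Xi=\Xi\rho(\ms)$ and $\modT\,\Xi=\Xi\rho(\mt)$. Hence
$\pi=\Xi\rho\,\Xi^{-1}$ is a representation. We set
\[
 \pi_0=\Xi\rho_0\Xi^{-1},\qquad \pi_{(\pm)}=\Xi\rho_{(\pm)}\Xi^{-1}.
\]
Claims~\ref{c2} and~\ref{c3} now follow from the definition of $\cY$
and~\eqref{four}. Under $\pi$, the summand $\Rmin\otimes\oC^2\otimes\oC^2$ is
$\Rmin\oplus(\oC^3\otimes\Rmin)$, which turns Claim~\ref{c3} into the
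decomposition~\eqref{cft}. This proves Claim~\ref{c5}.

\subsection{The Grothendieck ring}
The complexified Grothendieck ring is the subspace $\Gr\subset\Ch$ whose
basis is formed by the quantum traces $\mathrm{Tr}(\bal^{-1}\,\cdot\,)$ over
the irreducible modules. Let $\cY'\subset\cY$ be obtained by replacing each
$\cD^-$ with $\oC a$. It is $\rho_0$-invariant and isomorphic to $\cW$.
By~\eqref{four}, Claim~\ref{c4} follows once we show that
$\Dr(\Gr)=\Xi(\cY')$, that is,
\[
 \Rad(\Gr)=\Phi(\cY').
\]

By~\eqref{jordan}, the eigenvectors of $C$ in the center of $U^\delta$ span
the subspace $w_2=0$ in Lemma~\ref{rank1}. Hence the joint eigenvectors of
$C_\pm$ in $\cZ$ span $\Phi(\cY')$. The $C_\pm$ act by scalars on an
irreducible module, so the Radford image of its quantum trace is such an
eigenvector by~\eqref{radinv}. Thus $\Rad(\Gr)\subset\Phi(\cY')$.

Since $\dim\cY'=2N$, it remains to exhibit $2N$ nonisomorphic irreducible
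modules. For each $j$, take an irreducible quotient $\mathsf X_j$ of the
$\g$-module $V_{x_+(j)}\otimes V_{x_-(j)}$. The space
$\mathsf X_j/(F_+\mathsf X_j+F_-\mathsf X_j)$ is nonzero because the $F_\pm$
are commuting nilpotents, and it is spanned by the image of
$v_{1-p_+}\otimes v_{1-p_-}$. Its weight determines $j$ by~\eqref{weights}.
This completes the proof of Theorem~\ref{main}.\qed

\section{Conclusions}
The four representations $R$ are the parity components of one finite Fourier
transform. Each factor $\oC^2$ comes from the two first derivatives
of~\eqref{G}: differentiating in $x$ turns $\dd$ into $-a$, and
differentiating in $h$ turns $a$ into $\dd$. The bijectivity of the Drinfeld
map on $\Ch$ and the modular relations come out of the same calculation, so
the general theory of~\cite{LM} does not have to be adapted to an algebra
whose $R$-matrix lies in an extension.

\end{document}
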